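\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\su}{\mathsf{u}}
\DeclareMathOperator{\Pic}{Pic}

\title[Irreducibility of the space of rational curves]{Irreducibility of the space of rational curves on varieties of $K3^{[n]}$ type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

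\begin{abstract}
The rational curves in the primitive class of a generic K3 surface form a finite set, which is expected to be a single monodromy orbit. We solve the corresponding problem for varieties of $K3^{[n]}$ type, $n\geq 2$. On a generic polarized variety of this type, of any degree and divisibility, the moduli space of rational curves in the primitive class is irreducible and generically reduced. In particular, these curves sweep out at most one uniruled divisor.
\end{abstract}
\maketitle

\section{Introduction}

Given a family of curves defined by numerical conditions, one can ask whether it is irreducible, and how monodromy permutes the finitely many curves that satisfy enough further constraints. Harris answered the first question for plane curves \cite{Ha86} and the second for several classical problems \cite{Ha79}. On a generic K3 surface of genus $g$, the rational curves in the primitive class are already finite in number \cite{YZ96,Be99}, so both questions concern the universal family. Its irreducibility is conjectured in \cite{De09,Ch19}, and Ciliberto and Dedieu \cite{CD12} proved it for $3\leq g\leq 11$, $g\neq 10$. Zhan \cite{Zh22} showed that the monodromy group is the full symmetric group for $g\leq 3$, and Saini \cite{Sa20} did so for $g=3,4$. For curves of geometric genus at least $4$ on a fixed surface, see Bruno and Lelli-Chiesa \cite{BLC21}.

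Now let $X$ be a generic polarized complex variety of $K3^{[n]}$ type, that is, a deformation of the Hilbert scheme of $n\geq 2$ points on a K3 surface. Let $q$ be the Beauville--Bogomolov form. Let $\beta\in H_2(X,\ZZ)$ be the primitive class whose dual $h\in H^2(X,\QQ)$ is a positive multiple of the polarization. The space of rational curves
\[
W=\overline{M}_{0,0}(X,\beta)
\]
is nonempty \cite{MP18} and has pure dimension $2n-2$ \cite{OSY19}. Oberdieck \cite{Ob18} computed the divisor class swept out by its fundamental cycle. It is $N_\beta h$, where $N_\beta$ is the Fourier coefficient indexed by $\beta$ of the quasi-Jacobi form
\[
\big((-\wp+\tfrac{1}{12}E_2)\,\Theta^2\big)^{n-1}/\eta^{24};
\]
see \cite[\S2.4]{OSY19}. One has $N_\beta\neq0$ whenever $n\leq 7$, and for all but finitely many polarization types for each $n$ \cite{CMP24,OSY19}.

These results do not say how many components $W$ has, or whether they are reduced. Oberdieck, Shen and Yin \cite{OSY19} proved that $W$ is irreducible when $X$ is the Fano variety of lines on a very general cubic fourfold. They used Voisin's rational self-map and a connectedness theorem of Huybrechts. To our knowledge, this is the only family for which irreducibility has been established. We prove it for all families.

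\begin{theorem}\label{main}
Let $n\geq2$, and let $X$ be a generic member of any component of the moduli space of polarized varieties of $K3^{[n]}$ type. Then $W$ is irreducible and generically reduced.
\end{theorem}

Thus, unlike on a K3 surface, one does not need to vary $X$ to pass from one curve to another. The next theorem includes an analogue of Chen's theorem \cite{Ch02} on the singularities of rational curves, and shows that $N_\beta h$ is the class of a prime divisor.

\begin{theorem}\label{divisor}
For $X$ as above, the rational curves of class $\beta$ sweep out an irreducible subvariety $Y$. If $c$ is its codimension, then the generic curve is immersed, with normal bundle
\[
\cO(1)^{c-1}\oplus\cO^{2n-2c}\oplus\cO(-1)^{c-1}\oplus\cO(-2).
\]
If $N_\beta\neq0$, then $Y$ is a divisor of class $N_\beta h$, and exactly one curve passes through its generic point.
\end{theorem}

The proof specializes $X$ to the relative compactified Jacobian of a linear system $\PP^n$ on a K3 surface, in such a way that the curves map to lines in $\PP^n$ (\S2). Over a generic line, their limits are indexed by $2n-2$ integers and $6n+18$ partitions (\S3). We then determine how the curves are permuted when the line becomes tangent to the discriminant. This connects all limits except some very symmetric ones (\S4), and already gives the uniqueness of the divisor. The remaining limits could form a separate component only if $X$ contained a Lagrangian subvariety normalized by $\PP^n$, which we rule out in \S5.

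The degeneration is modeled on that of Bryan and Leung \cite{BL00} for K3 surfaces, where the chains of rational curves and the partitions first appear. Chen \cite{Ch02} used their degeneration to study the nearby curves. Our main new step is the exchange rule at tangent lines, Proposition \ref{exchange}. It needs $n\geq2$, so we do not address the question for K3 surfaces. We also do not treat imprimitive classes.

We deduce two corollaries.

\begin{cor}\label{c1}
Let $X$ be as above, with $N_\beta\neq0$, and embed it in a projective space. The monodromy group of the rational curves of class $\beta$ meeting $2n-2$ generic linear subspaces of codimension $2$ is the full symmetric group.
\end{cor}

\begin{cor}\label{c2}
Let $X'$ be any projective variety of $K3^{[n]}$ type, $n\geq2$, and let $\beta$ be a primitive effective curve class with $q(\beta)>0$. Exactly one component of the relative space of genus $0$ stable maps dominates $\mathrm{Def}(X',\beta)$. It contains every $(2n-2)$-dimensional component of $\overline M_{0,0}(X',\beta)$.
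\end{cor}

For example, each rational curve $C$ in the primitive class of a generic K3 surface $S$ gives a divisor $\{Z\mid Z\cap C\neq\emptyset\}$ in $S^{[n]}$. All of these are components of the limit of one prime divisor.

\section{Compactified Jacobians of curves on a K3 surface}

Irreducibility and generic reducedness of geometric fibers are constructible conditions. So it suffices to treat one very general member of each component of the moduli space. We find one near a Lagrangian fibration.

Let $S$ be a very general K3 surface with $\Pic S=\ZZ H$ and $H^2=2n-2$. Let $X_0$ be the moduli space of torsion-free sheaves of rank $1$ and degree $d$ on the curves of $|H|$, and let
\[
\pi\colon X_0\to|H|=\PP^n
\]
be the support map. Then $X_0$ is of $K3^{[n]}$ type and has Picard number $2$. In the Mukai lattice $(\widetilde H,\langle\ ,\ \rangle)$ of $S$, put $v=(0,H,d+1-n)$. We identify $H^2(X_0,\ZZ)=v^\perp$ and $H_2(X_0,\ZZ)=\widetilde H/\ZZ v$, so that $f=c_1(\pi^*\cO(1))$ is $(0,0,1)$. A family of sheaves $\mathcal E$ over $\PP^1$ then gives a curve whose class is minus the Mukai vector of $R\mathrm{pr}_{S*}\mathcal E$. Consider the curve classes
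\[
F=(0,0,1),\qquad \beta=(-1,0,E-1).
\]
We have $f\cdot\beta=1$ and
\[
q(\beta)=2E-2-\frac{(d+1-n)^2}{2n-2}.
\]
The residue of $\beta$ in $H_2/H^2\cong\ZZ/(2n-2)$ is $d+1-n$. By Markman's results \cite{Ma11} (see \cite[\S2.3]{OSY19}), the square and the residue up to sign determine the component of the moduli space. Every component is therefore obtained with $0\leq d<2n-2$ and $E>0$. We fix such $d$ and $E$.

Let $\cX\to T$ be a very general deformation of $(X_0,\beta)$ over a disc with coordinate $\epsilon$. Its symplectic forms $\sigma_\epsilon$ satisfy
\begin{equation}\label{periods}
\int_\beta\sigma_\epsilon=0,\qquad\int_F\sigma_\epsilon=\epsilon .
\end{equation}
The family is K\"ahler, so the relative space of stable maps of class $\beta$ is proper over $T$. After a base change $\epsilon=\tau^e$, its irreducible components dominating the disc have irreducible generic fibers. We call these simply the \emph{components}, and we must show that there is only one. A \emph{limit curve} of a component is a point of its fiber over $0$. Since $f\cdot\beta=1$, a limit curve consists of a section of $\pi$ over a line, together with trees of rational curves in the fibers.

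The discriminant $\Delta\subset\PP^n$ is an irreducible hypersurface of degree $N=6n+18$. The curves with one node and no other singularity form a smooth dense open subset $\Delta^\circ\subset\Delta$. The curves of geometric genus $n-\delta$ have codimension $\delta$, and the generic ones are nodal \cite[Cor.~1.2]{Ch19}. Hence a singular curve in a generic net has one node, two nodes, or one cusp.

Let $\GG$ be the space of lines meeting $\Delta$ transversally at points of $\Delta^\circ$. Such a pencil has distinct base points $s_1,\dots,s_{2n-2}$.

\begin{lemma}\label{sections}
Over any line $\ell\not\subset\Delta$, the map $\pi$ has countably many sections. If $\ell\in\GG$, they correspond bijectively to the $\ba\in\ZZ^{2n-2}$ with $\sum a_i=d$, by $g_\ba(C)=\cO_C(\sum a_is_i)$. Moreover
\[
[g_\ba]=\beta-\Big(E-\sum_i\tbinom{a_i}{2}\Big)F .
\]
\end{lemma}

\begin{proof}
By Tsen's theorem, a section is a line bundle of degree $d$ on the generic member of the pencil. Let $\widetilde S$ be a blow-up of $S$ resolving the pencil. The Picard group of the generic member is the quotient of $\Pic\widetilde S$ by the components of the fibers. For $\ell\in\GG$ it is freely generated by the base points. The sum of the exceptional curves with multiplicities $a_i$ defines a line bundle with Euler characteristic $2-\sum\binom{a_i}2$, which gives the class.
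\end{proof}

An \emph{orientation} of a point of $\Delta^\circ$ is an ordering of the two branches of the node.

\begin{lemma}\label{monodromy}
The group $\pi_1(\GG,\ell)$ induces every permutation of the base points. The subgroup fixing all base points is transitive on ordered pairs of distinct points of $\ell\cap\Delta$ equipped with orientations.
\end{lemma}

\begin{proof}
By the uniform position principle, the group induces the full symmetric group on the base points, and also on $\ell\cap\Delta$.

Along the curve of singular points of a generic net, the Hessian determinant is a section of an ample line bundle, so it vanishes somewhere. Hence some member of $|H|$ has a cusp and no other singularity. The system $|H|$ induces a versal deformation $y^2=x^3+ax+b$ of this cusp. For $n\geq3$ this holds because $H$ is very ample, and for $n=2$ the cusp comes from a simple flex of the branch sextic.

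Take a generic line through this member, and move it slightly so that $a$ turns once around $0$. The two nearby nodes have four branches, whose slopes are the values of $(-3a)^{1/4}$. They are permuted cyclically, and the base points and the other nodes are fixed. Thus the subgroup fixing the base points maps onto a normal subgroup of $S_N$ containing a transposition, hence onto $S_N$. The conjugates of the square of our loop reverse the orientations of any two chosen points. Since $N\geq3$, the lemma follows.
\end{proof}

If $d=0$, we call $C\mapsto\cO_C$ the \emph{zero section}.

\begin{prop}\label{dominant}
Every component $\cW$ has a limit curve over a generic line. Suppose moreover that $d=0$ and that all these limit curves contain the zero section over their line. Then the curves in a very general fiber of $\cW$ sweep out a variety of dimension $n$, and they join any two of its points.
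\end{prop}

\begin{proof}
Let $X$ be a very general fiber of $\cX$, let $Y\subset X$ be the variety swept out by the curves of $\cW$, and let $c$ be its codimension. By \cite[Prop.~1.1]{OSY19} and its proof, $c\leq n$, the curves through a generic point $y\in Y$ cover a variety $Y_y$ of dimension $c$, and the maximal rationally connected quotient of $Y$ has dimension $2n-2c$. In particular $\sigma^{n-c+1}$ vanishes on $Y$.

Consider the polynomial $\Psi(\alpha)=\int_Y\alpha^{2n-c}$ on $H^2(X,\CC)$. It is invariant under the Hodge group $SO(\beta^\perp)$, so it is a polynomial in $q(\alpha)$ and $\alpha\cdot\beta$. Its $(n-c+1)$-st derivative in the direction $\sigma$ vanishes, so its degree in $q$ is at most $n-c$. On the other hand, $\alpha^{n+1}=0$ whenever $q(\alpha)=0$, so $q^{n-c}$ divides $\Psi$. Since $\Psi(h)>0$, it follows that $\Psi$ is a nonzero multiple of $(\alpha\cdot\beta)^cq(\alpha)^{n-c}$. Expanding at $\alpha=f$ in the direction $h$ gives $\int_Yf^nh^{n-c}\neq0$.

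The curves through $y$ form a $\PP^1$-bundle with a contracted section, so classes in $\beta^\perp$ pull back to zero on it. Hence $\int_{Y_y}f^c=q(\beta)^{-c}\int_{Y_y}h^c>0$. Let $\Gamma\subset X\times X$ be the $2n$-dimensional variety of pairs of points on a common curve. We have shown that
\[
\int_\Gamma f_1^nh_1^{n-c}f_2^c\neq0,
\]
where the subscript indicates the factor.

The same integral is nonzero on some irreducible component $\Gamma'$ of the limit of $\Gamma$ in $X_0\times X_0$. So the image of $\Gamma'$ under $\mathrm{id}\times\pi$ has dimension $2n$. Let $(y_1,y_2)\in\Gamma'$ be generic and put $b_i=\pi(y_i)$. Then $b_1$ is generic, and $b_2\neq b_1$ because $f^{n+1}=0$. Smooth fibers of $\pi$ contain no rational curves, so $y_1$ lies on a section over the line $\overline{b_1b_2}$. By Lemma \ref{sections}, the pair $(b_1,b_2)$ leaves only countably many choices for $y_1$. Hence $(b_1,b_2)$ is generic in $\PP^n\times\PP^n$, which proves the first assertion.

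Under the additional hypothesis, the first projection of $\Gamma'$ is the zero section. Since $f^nh^{n-c}$ is nonzero on it, $c=n$. Then $\Gamma=Y\times Y$.
\end{proof}

\section{Chains of rational curves}

Let $b\in\Delta^\circ$. The fiber $\pi^{-1}(b)$ is obtained from a $\PP^1$-bundle over the Jacobian of the normalized curve by gluing two disjoint sections \cite{OS79}. Its only rational curves are the rulings, and they have class $F$.

Choose coordinates $(w,t_2,\dots,t_n)$ at $b$ with $\Delta=\{w=0\}$. A neighborhood of the fiber in $\cX$ has an infinite cyclic cover which undoes the gluing. In this cover, $\pi^{-1}(\Delta)$ is a chain of $\PP^1$-bundles $D_j$, $j\in\ZZ$, over a common base of dimension $2n-2$. An orientation of $b$ determines the direction of the numbering. A tree of rational curves in the fiber lifts to the cover, and lands in a connected chain of rulings $R_j\subset D_j$. Fix a finite chain and an index set
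\[
K=\bigcup_{|j|<\rho}R_j,\qquad I=\{-\rho,\dots,\rho-1\}.
\]

\begin{lemma}\label{normal}
A neighborhood $\cU$ of $K$ in the cover is the standard simultaneous resolution of a hypersurface germ
\[
xy=\prod_{k\in I}\big(w-r_k(\zeta,\epsilon)\big),\qquad\zeta=(t_2,\dots,t_n,\theta_2,\dots,\theta_n).
\]
Here $r_k(\zeta,0)=0$, the numbers $\partial_\epsilon r_k(0,0)$ are distinct, and $\pi=(w,t_2,\dots,t_n)$ on $\epsilon=0$. The closure $A_k\subset\cU$ of $\{x=w-r_k=0,\ \epsilon\neq0\}$ cuts out $\sum_{j>k}D_j$ on $\epsilon=0$.
\end{lemma}

\begin{proof}
We first work formally. Let $Q$ be a polydisc in the base of the rulings, with coordinates $\zeta$. Let $\widehat\cU$ be the completion of the cover along the part of $\bigcup_{|j|<\rho}D_j$ over $Q$. Its subspace $w=\epsilon=0$ is $Q\times\widehat K$, where $\widehat K$ is $K$ with a formal disc attached at each end.

On $\epsilon=0$, put $L_k=\cO(\sum_{j>k}D_j)$. Write $w=x_ky_k$, where $x_k$ is the canonical section of $L_k$ and $y_k$ is a section of $L_k^{-1}$. The bundle $L_k$ has degree $1$ on $R_k$, degree $-1$ on $R_{k+1}$, and degree $0$ on the other rulings. So $\cO$ and $L_k^{\pm1}$ have no higher cohomology on $Q\times\widehat K$. Filtering by powers of $w$ and $\epsilon$, we see that $L_k,x_k,y_k,w,\zeta$ extend to $\widehat\cU$ and that $\bigotimes L_k$ is trivial. We also see that every function is a power series in $x=\prod x_k$, $y=\prod y_k$, $w$ and $\epsilon$, with coefficients holomorphic in $\zeta$.

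Adding $\epsilon^i(h_1x_k+h_2y/y_k)$ to $x_k$ and $\epsilon^ih_3x/x_k$ to $y_k$ changes $x_ky_k$ by $\epsilon^i(h_1w+h_2y+h_3x)$ modulo $\epsilon^{i+1}$. So we can arrange, order by order, that $x_ky_k=w-r_k(\zeta,\epsilon)$. The sections $x_k,y_k$ then identify $\widehat\cU$ with the completion of the standard simultaneous resolution.

In that resolution the curve $R_{j+1}+\dots+R_k$ deforms over $\{r_j=r_k\}$. Its class is $(k-j)F$, so by \eqref{periods} it does not deform to first order in $\epsilon$. Hence $r_j-r_k$ is $\epsilon$ times a unit. The map from $\widehat\cU$ to the formal hypersurface is therefore an isomorphism away from the ideal of definition $(x,y,w,\epsilon)$. That is, it is a formal modification in the sense of Artin \cite{Ar70}.

By Bingener's theorem \cite{Bi81}, a formal modification whose source is the completion of a complex space along a closed subspace is the completion of an analytic modification. So the contraction converges. On $\epsilon=0$ we can now take for $x$ a holomorphic equation of $\sum(\rho+j)D_j$, and put $y=w^{2\rho}/x$. Extend $x,y,w,\zeta$ holomorphically to the contracted space. The Morse lemma and Weierstrass preparation turn its equation into $xy=$ a monic polynomial in $w$, without changing the coordinates on $\epsilon=0$. By the Brieskorn--Tyurina theorem \cite[Thm.~1]{KM92}, the simultaneous resolution $\cU$ is the standard one for some ordering of the roots. The argument above again shows that their derivatives are distinct.
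\end{proof}

We take $\cU$ to retract onto $K$. Consider two discs in $\cU$ with nearby boundaries in $\{x\neq0\}$, meeting $A_k$ with multiplicities $m_k$ and $m_k^0$. Their difference is a class $\sum n_jR_j$, and intersecting with $A_k$ gives
\begin{equation}\label{discs}
m_k-m_k^0=n_k-n_{k+1},\qquad \sum_jn_j=\sum_kk\,(m_k-m_k^0).
\end{equation}

The \emph{Maya set} of a partition $\lambda$ with \emph{charge} $a\in\ZZ$ is
\[
M(a,\lambda)=\{a+\lambda_i-i\mid i\geq1\}.
\]
Every subset of $\ZZ$ that differs from $\ZZ_{<0}$ in finitely many elements has this form for a unique pair $(a,\lambda)$. If $m$ and $m^0$ are the indicator functions of $M(a,\lambda)$ and $M(a,\emptyset)$, then \eqref{discs} says that $n_{a+j}$ is the number of boxes of $\lambda$ of content $j$. In this case we say that the cycle $\sum n_jR_j$ has \emph{shape} $\lambda$ around $R_a$. Reversing the orientation transposes $\lambda$.

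The \emph{type} of a limit curve over $\ell\in\GG$ consists of its section $g_\ba$ and, for each $p\in\ell\cap\Delta$, the cycle of the lifted tree at $p$. A \emph{state} over $\ell$ is a collection of such data in which the cycle at $p$ has the shape of a partition $\lambda^p$ around the ruling through $g_\ba(p)$, and
\[
\sum_i\tbinom{a_i}{2}+\sum_p|\lambda^p|=E .
\]
The states form a finite covering space of $\GG$.

We now describe all curves near a limit curve. Let $\Lambda$ be the manifold of parametrized lines, and let $\iota_0\in\Lambda$ have image $\ell_0$. Assume that $\ell_0$ meets $\Delta$ only at points $p\in\Delta^\circ$, with multiplicities $e_p=1$, except that one $e_p$ may be $2$. Let $g$ be a section over $\ell_0$. At each $p$, lift $g$ to the cover and apply Lemma \ref{normal} to a long chain through $g(p)$. Let $m^0_{p,k}$ be the intersection number of $g$ with $A_k$. Choose integers $0\leq m_{p,k}\leq e_p$ such that
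\begin{equation}\label{data}
\sum_k(m_{p,k}-m^0_{p,k})=0\ \text{ for each }p,\qquad[g]+\sum_{p,k}k\,(m_{p,k}-m^0_{p,k})F=\beta .
\end{equation}

\begin{prop}\label{chart}
These data determine an analytic germ $V$, finite and surjective over $(\Lambda\times T,(\iota_0,0))$, with the following properties.
\begin{enumerate}
\item $V$ is irreducible, and remains so after any base change $\epsilon=\tau^e$. Its open subset $V^*=\{\epsilon\neq0\}$ parametrizes maps $\PP^1\to X_\epsilon$ of class $\beta$.
\item If $\ell_0\in\GG$, then $V\to\Lambda\times T$ is an isomorphism of germs, and $V^*$ is an open subspace of the space of all such maps.
\item Let $\iota$ be near $\iota_0$, with image $\ell\in\GG$. The points of $V$ over $(\iota,0)$ correspond to the choices of subsets $M_{p'}\subset I$, for $p'\in\ell\cap\Delta$, such that $k\in M_{p'}$ for exactly $m_{p,k}$ of the points $p'$ near $p$. The limits of maps in $V^*$ tending to such a point all have the same type, which is a state. Its section meets $D_j$ at $p'$, where $M(j,\lambda^{p'})=M_{p'}\cup\ZZ_{<-\rho}$.
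\end{enumerate}
Conversely, consider a sequence of maps $\PP^1\to X_\epsilon$ of class $\beta$, with $0\neq\epsilon\to0$, converging to a stable map with section $g$. After reparametrization, a subsequence lies in one of these germs. The same holds for a sequence of states over lines tending to $\ell_0$, if their sections tend to $g$ away from $\Delta$.
\end{prop}

\begin{proof}
\emph{Step 1: an auxiliary deformation problem.} Choose a small disc with coordinate $z$ around each $p$. We drop $p$ from the notation when working in this disc. Let $P_k$ be a variable monic polynomial close to $z^{m_k}$, and put $P=\prod_kP_k$. Since $\operatorname{div}(x)=\sum A_k$, we have $x\circ g=z^{\deg P}u_0(z)$ with $u_0$ invertible.

Choose one more small disc, around a point outside $\Delta$. Near its image under $g$, take coordinates $(\mathsf p_i,\mathsf q_i,\epsilon)$ on $\cX$ with $\sigma_\epsilon=\sum d\mathsf p_i\wedge d\mathsf q_i$. We can arrange that on $X_0$ the $\mathsf q_i$ come from $\PP^n$, and that $z=\mathsf q_1\circ g$ is a coordinate centered in the disc.

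We glue a family of manifolds over $\PP^1$, with parameters $\epsilon$, all the $P_k$, and one more parameter $\kappa$. Outside the discs, take a neighborhood of the graph of $g$ in $\PP^1\times X_\epsilon$. Over the disc at $p$, take a neighborhood of the graph of $(u_0,w\circ g,\zeta\circ g)$ in the space with coordinates $(z,u,w,\zeta)$, and glue over an annulus by
\[
x=uP(z).
\]
This makes sense because $(x,w,\zeta)$ are coordinates where $x\neq0$. Over the extra disc, use the chart $(z,\mathsf p,\mathsf q)$ and glue by $\mathsf p_1\mapsto\mathsf p_1+\kappa/z$.

The section $g$ gives a compact curve in the central member of this family. When $\epsilon=0$, the map $\pi$ defines a submersion on the glued manifold, and the normal bundle $\mathcal N$ of the curve fits into a sequence
\[
0\to\iota_0^*\Omega_{\PP^n}\to\mathcal N\to\iota_0^*T_{\PP^n}\to0 .
\]
To identify the kernel near $p$, compare the fields $x\partial_x-y\partial_y,\partial_{\theta_i}$ with the Hamiltonian fields of $w,t_i$. Both are frames of $\ker d\pi$ outside codimension $2$, so the transition matrix is holomorphic and invertible everywhere. The first frame is glued to $u\partial_u,\partial_{\theta_i}$.

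We have $H^0(\iota_0^*\Omega_{\PP^n})=H^1(\iota_0^*T_{\PP^n})=0$. The group $H^1(\iota_0^*\Omega_{\PP^n})\cong\CC$ is spanned by the class of $d\mathsf q_1/z$, which is the deformation class of $\kappa$. By Kodaira's theorem \cite{Ko62}, the nearby compact curves in the total space form a manifold $\mathcal H$ of dimension $\dim\Lambda+\sum m_{p,k}+1$. On $\epsilon=0$, composition with $\pi$ gives a map $\iota$ to $\Lambda$, which we extend arbitrarily to $\mathcal H$. The same cohomology computation shows that $(\iota,(P_k),\epsilon)$ has injective differential. So these are coordinates on $\mathcal H$.

\emph{Step 2: the germ $V$.} Define $V\subset\mathcal H$ by the conditions
\begin{equation}\label{divides}
P_k(z)\ \text{ divides }\ w(z)-r_k(\zeta(z),\epsilon)
\end{equation}
for all $p$ and $k$. When $\epsilon=0$, the function on the right is $w(\iota(z))$, which does not depend on the polynomials. If $m_k=e_p$, the condition says that $P_k$ is its Weierstrass polynomial, and the implicit function theorem eliminates $P_k$. If $m_k=0$, there is no condition. Hence $V\cong\Lambda\times T$ when $\ell_0\in\GG$.

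There remain the indices with $e_p=2$ and $m_k=1$. Write $w(\iota(z))=\xi^2-\delta(\iota)$, where $\xi$ is a coordinate on the disc depending on $\iota$. The function $\delta$ is part of a coordinate system on $\Lambda$. Let $\xi_k$ be the value of $\xi$ at the root of $P_k$. The remaining equations are
\[
\xi_k^2=\delta+\epsilon\,\phi_k,
\]
where $\phi_k$ is holomorphic in all the variables and $\phi_k(0)-\partial_\epsilon r_k(0,0)$ does not depend on $k$. So the numbers $\phi_k(0)$ are distinct.

Put $\epsilon=\tau^e$. Give $\delta$ and $\epsilon$ weight $2$, and give the other coordinates weight $1$. The initial forms $\xi_k^2-\delta-\phi_k(0)\tau^e$ are a regular sequence. They define a domain, since we are adjoining square roots of distinct irreducible polynomials. So the local ring of $V$ is a domain after any base change. The equations also show that $V$ is finite and surjective over $\Lambda\times T$.

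\emph{Step 3: the points of $V^*$ are curves.} At a point of $V$, the functions $x=uP$ and $y=\prod(w-r_k)/x$ are holomorphic on the disc at $p$. They are close to $x\circ g$ and $y\circ g$ by the maximum principle. For $\epsilon\neq0$ they define a disc in $\cU$. It meets $A_k$ in the divisor of $P_k$, because the functions $w-r_k$ have no common zeros for different $k$.

We obtain a map $\PP^1\to X_\epsilon$ which is holomorphic except for a jump along the boundary of the extra disc. Fill the jump with straight segments in the $\mathsf p_1$ direction. The resulting cycle has class $\beta$ by \eqref{discs} and \eqref{data}. Only the segments contribute to the integral of $\sigma_\epsilon$, so
\[
0=\int_\beta\sigma_\epsilon=\pm\kappa\oint\frac{d\mathsf q_1}{z}.
\]
The last integral is close to $2\pi i$. Thus $\kappa=0$ on $V^*$, and hence on $V$. This proves (1).

Given a family of maps near a point of $V^*$, over any base, we recover the $P_k$ by pulling back the divisors $A_k$, and then $u=x/P$. This gives a local inverse, and proves (2).

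\emph{Step 4: limits.} Over $(\iota,0)$, the solutions of \eqref{divides} are $P_k=\prod(z-z(p'))$, where the product is over the $p'$ near $p$ with $k\in M_{p'}$. The disc $(x,y,w,\zeta)$ lifts to the resolution, and we get a section over $\ell$. On it $x$ vanishes to order $|M_{p'}|$ at $p'$, so it meets $D_j$ with $j=|M_{p'}|-\rho$. Maps in $V^*$ tending to this point converge to the section away from the $p'$. Near $p'$ they meet $A_k$ once if $k\in M_{p'}$, and not at all otherwise. Now \eqref{discs} gives (3).

For the converse, reparametrize the maps so that they converge to $g$ away from the points $p$. Choose the chains long enough to contain the lifted trees of the limit. Then the small discs around each $p$ eventually lift to $\cU$. The pullbacks of the $A_k$ define polynomials $P_k$ satisfying \eqref{divides}, of constant degrees $m_k\leq e_p$ along a subsequence. These degrees satisfy \eqref{data}. We have $P_k\to z^{m_k}$, and $(u,w,\zeta)$ converges on the whole disc by the maximum principle. So the subsequence eventually lies in $\mathcal H$, and hence in $V$. For a sequence of states, define the $P_k$ from the Maya sets as in (3), and apply the same argument to the sections.
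\end{proof}

We say that a state \emph{belongs} to a component if it is the type of one of its limit curves.

\begin{cor}\label{states}
Every limit curve over $\GG$ has a state as its type. Each state belongs to exactly one component, which does not change when the state is transported along a path in $\GG$. Every component has a state, and its generic fiber is generically reduced.
\end{cor}

\begin{proof}
A state over $\ell_0\in\GG$ determines the integers $m_{p,k}$, and so a germ $V$. The space $V^*$ is smooth, connected and open in the space of maps. It contains the tail of every sequence whose limit has the given type, and its limits include the nearby transports of the state. The last assertion now follows from Proposition \ref{dominant}.
\end{proof}

\begin{remark}
Here is a numerical check, which is not used below. For the Fano variety of lines we have $(n,d,E)=(2,0,2)$, and there are $495+60=555$ states over a line. For $n=2$, the relation $f^3=0$ shows that the number of states is $-\frac13(c_1^2-4c_2)$, where the $c_i$ are the Chern classes of a bundle whose projectivization is the universal curve. By \cite{OSY19}, we can use the normal bundle of the surface of lines of the second type. This gives $-\frac13(2835-4\cdot1125)=555$.
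\end{remark}

\section{Pencils tangent to the discriminant}

Let $\ell_0$ be a generic tangent line of $\Delta$. It is simply tangent at one point $p\in\Delta^\circ$, and meets $\Delta$ transversally at points of $\Delta^\circ$ elsewhere. The node of the curve $p$ is a double base point of the pencil, and the other base points are simple.

Let $\ell\in\GG$ tend to $\ell_0$ along an arc. Two base points $s_1,s_2$ tend to the node, and two points $p',p''\in\ell\cap\Delta$ tend to $p$. The argument of Lemma \ref{sections} shows that the $2n-3$ distinct base points of $\ell_0$ freely generate the Picard group of its generic member. So two sections $g_\ba$ tend to the same section over $\ell_0$ if and only if their indices differ by a multiple of $(1,-1,0,\dots,0)$.

Fix an orientation of $p$, and lift $g_\ba$ to the cyclic cover over a disc containing $p'$ and $p''$. Suppose that the lift meets $D_{j'}$ at $p'$ and $D_{j''}$ at $p''$.

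\begin{lemma}\label{charge}
For a suitable labeling of $p'$ and $p''$, we have $j'-j''=a_1-a_2$ for all $\ba$.
\end{lemma}

\begin{proof}
Tensoring with a line bundle of degree $0$ is an automorphism of the fibration over the disc, homotopic to the identity on each fiber. It lifts to the cyclic cover and shifts each of the two chains by a fixed amount. So $j'-j''$ is an affine function of $\ba$.

Now let $\ba$ run through a coset of $\ZZ(1,-1,0,\dots,0)$, and choose the lifts so that they tend to the same lift of the common limit. The order of $x$ on this limit is $2\rho+j'+j''$, so $j'+j''$ is constant. Away from $p$ the sections converge uniformly. By \eqref{discs}, the class of $g_\ba$ is a constant plus $\big(\binom{j'}2+\binom{j''}2\big)F$. Comparing with Lemma \ref{sections}, we find that $(j'-j'')^2-(a_1-a_2)^2$ is constant on the coset. Since both differences are affine and $a_1-a_2$ is not constant, this constant is zero. Two affine functions with the same square agree up to one overall sign.
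\end{proof}

Given a state, choose two base points $s_i\neq s_j$ and two distinct oriented points $p',p''$ on its line. Form the sets $M(a_i,\lambda^{p'})$ and $M(a_j,\lambda^{p''})$. An \emph{exchange} takes an element which lies in exactly one of these sets and moves it to the other. The new sets define new values of $a_i,a_j,\lambda^{p'},\lambda^{p''}$, and the rest of the state is unchanged.

\begin{prop}\label{exchange}
Two states related by an exchange belong to the same component.
\end{prop}

\begin{proof}
By Lemma \ref{monodromy} and Corollary \ref{states}, we can transport both states so that the chosen data become $s_1,s_2,p',p''$ above, with the orientations induced from $p$. By Lemma \ref{charge}, we can number the chain so that $(j',j'')=(a_1,a_2)$ for the first state.

As $\ell\to\ell_0$, this state lies in a germ $V$ of Proposition \ref{chart}. Here $m_{p,k}$ is the number of the two Maya sets containing $k$, and an exchange does not change it. So the exchanged sets define another point of $V$. Its section has the same limit, so its index differs from $\ba$ by a multiple of $(1,-1,0,\dots,0)$. Lemma \ref{charge} then shows that the state at this point is the exchanged state. Since $V$ is irreducible, both states belong to a component containing the image of $V^*$.
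\end{proof}

Call a state \emph{standard} if all $a_i\in\{0,1\}$ and, for a suitable orientation, one partition is the single row $(E)$ and the others are empty. Standard states exist, and by Lemma \ref{monodromy} they form one monodromy orbit. Call a state \emph{frozen} if $\ba=0$ and all its partitions are equal and self-conjugate. A frozen state admits no exchange and is fixed by monodromy.

\begin{lemma}\label{combinatorics}
Every state which is not frozen can be made standard by exchanges and monodromy.
\end{lemma}

\begin{proof}
In a given equivalence class, choose a state and an oriented point $p$ such that the first row $\lambda_1$ of $\lambda=\lambda^p$ is as long as possible. Call a state in the class \emph{maximal} if its first row at $p$ has this length. We show that our state is standard or frozen.

Removing an element other than the largest from a Maya set lengthens the first row by one. Put $\bar\lambda=(\lambda_2,\lambda_3,\dots)$. Then $M(a_i,\lambda)$ without its largest element is $M(a_i-1,\bar\lambda)$. So every maximal state satisfies
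\begin{equation}\label{inclusion}
M(a_i-1,\bar\lambda)\subset M(a_j,\mu)
\end{equation}
for all $i\neq j$ and for the partition $\mu$ at any other oriented point. In particular $a_i-1\leq a_j$, and equality forces $\mu=\bar\lambda$. Since $0\leq d<2n-2$, all $a_i\in\{0,1\}$ in a maximal state.

Case (1): $d>0$. Both values $0$ and $1$ occur, so all the other partitions equal $\bar\lambda$. If $\bar\lambda\neq\emptyset$, then $M(0,\bar\lambda)\not\subset M(1,\bar\lambda)$. An exchange between two points other than $p$ then produces a maximal state with charges $-1$ and $2$, which is impossible. So $\bar\lambda=\emptyset$, and the state is standard.

Case (2): $d=0$. Now $\ba=0$. Any exchange between two points other than $p$ would give a maximal state with charges $\pm1$. So in every maximal state the other partitions are all equal to one self-conjugate $\mu$. Put $B=M(0,\mu)$ and $k=\max M(0,\lambda)$. By \eqref{inclusion}, $M(0,\lambda)\setminus\{k\}=B\setminus\{l\}$ for some $l\in B$. If $l=k$, the state is frozen. Otherwise $k\notin B$, and $k>\max B$ by maximality.

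Move $l$ to the set at $p$. We get the sets $B\cup\{k\}$ and $B\setminus\{l\}$, of charges $1$ and $-1$, and the first row at $p$ has length $\lambda_1-1$. Next use the same two base points with $p$ and a third point, whose Maya set is $B-1$. Move all the elements of $B\setminus(B-1)$ away from the set at $p$. There is one such element if $\mu=\emptyset$, and there are at least two otherwise. By maximality, $\mu=\emptyset$ and the resulting state is maximal. Its other partitions are therefore equal. They are empty, because a fourth point has not been touched. Thus $B\setminus\{l\}$ is the Maya set of the empty partition. This gives $l=-1$, so $\lambda$ is a single row.
\end{proof}

Hence there is exactly one component with a standard state, and any other component has only frozen states. By Proposition \ref{dominant}, such a component sweeps out a variety of dimension $n$. In particular, there is at most one uniruled divisor with rulings of class $\beta$.

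\section{Lagrangian projective spaces}

Suppose that $\cW$ is a component with only frozen states, so that $d=0$. Let $Y$ be the $n$-dimensional variety which it sweeps out in a very general fiber $X$, and let $Y_0$ be the limit cycle in $X_0$. We will compute $\int_Yc_2(X)f^{n-2}$ in two ways and reach a contradiction.

\begin{lemma}\label{Pn}
Every point of $Y_0$ is joined to the zero section by a tree of rational curves in its fiber, possibly empty. The zero section has multiplicity one in $Y_0$. The normalization of $Y$ is $\PP^n$, and the curves of $\cW$ are the images of its lines.
\end{lemma}

\begin{proof}
Let $y\in Y_0$ lie over $b$. On a line $\ell\not\subset\Delta$ through $b$, choose a point $b'\notin\Delta\cup\{b\}$ at which no nonzero section over $\ell$ vanishes. This is possible by Lemma \ref{sections}. By Proposition \ref{dominant}, some limit curve joins $y$ to the point of the zero section over $b'$. Its section must be zero, which proves the first assertion.

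Near the zero section over a small generic ball in $\PP^n$, and after a base change, the varieties $Y$ are unions of graphs which are disjoint for $\epsilon\neq0$. Take points on any two of these graphs, lying over two generic points of the ball. A curve joining them converges uniformly to the zero section along the segment between the two points of the ball. So the two graphs coincide. The multiplicity is therefore one, and $\int_Yf^n=1$.

A resolution $Y'$ of $Y$ is rationally connected. Hence the transcendental part $\beta^\perp$ of $H^2(X,\QQ)$ restricts to zero on $Y'$, and $f$ restricts to a nef and big line bundle of class $h/q(\beta)$. The curves through two generic points have $f$-degree $1$ and anticanonical degree at least $n+1$. So $H^0(K_{Y'}+kf)=0$ for $1\leq k\leq n$. By \cite[Thm.~2.2]{Fu89}, a nef and big line bundle with this property is the pullback of $\cO(1)$ under a birational morphism to $\PP^n$. This morphism contracts the same curves as $Y'\to Y$, which finishes the proof.
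\end{proof}

Fix a generic plane $\Pi\subset|H|$.

\begin{lemma}\label{immersion}
The map $\PP^n\to X$ is an immersion outside a subset of codimension $3$. Consequently $\int_Yc_2(X)f^{n-2}=-(n+1)$.
\end{lemma}

\begin{proof}
Let $\cY\to\cX$ be the normalization of the locus swept out by $\cW$. On $Y$ the class $f$ is ample. So if the ramification locus had dimension at least $n-2$ in the very general fiber, its limit would meet $\pi^{-1}(\Pi)$. Fix $b\in\Pi$, and let $\Sigma\subset\cY$ be the preimage of $J=\pi^{-1}(b)$. It suffices to show that $\Omega_{\cY/\cX}$ is killed by a power of $\tau$ near $\Sigma$.

If the curve $b$ has $\delta$ nodes, let $\widetilde J$ be the natural $\ZZ^\delta$-cover of $J$. It is a bundle over the Jacobian $A$ of the normalized curve, whose fiber is a product of $\delta$ infinite chains \cite{OS79}. If the curve is cuspidal, put $\widetilde J=J$.

We claim that $\Sigma\to J$ lifts to $\widetilde J$. Choose $b'$ as in the proof of Lemma \ref{Pn}, and, after a base change, a section of $\cY$ specializing to a point over $b'$. The lines through this section extend to a family of trees, whose total space maps bimeromorphically to $\cY$, hence with connected fibers. The part of each tree over $b$ is attached to the zero section, so it has a canonical lift to $\widetilde J$. These lifts are constant on the connected fibers, and so descend to $\Sigma$. The image lies in a set $K$ which is a product of finite chains in the nodal case, one rational curve in the cuspidal case, and a point in the smooth case.

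The completion of $\widetilde J$ along $K$ has $H^1(\cO)=0$. In the smooth and nodal cases this follows from the local product structure. In the cuspidal case, the normalization of $J$ is a $\PP^1$-bundle over $A$, and $\cO_J$ consists of the functions killed by a certain vector field along a section \cite{AK90}. The image of this field in $A$ is the derivative of the Abel--Jacobi map at the point over the cusp. It is nonzero, since the normalized curve has genus $n-1\geq1$. So $H^1(\cO)$ is the cokernel of a nonvanishing derivation of a power series ring, which is zero.

Since $\pi$ is flat, it follows that local coordinates $t_1,\dots,t_n$ at $b$ extend from $X_0$ to the completion along $K$ of the corresponding cover of a neighborhood in $\cX$. Pulling them back gives a proper morphism from the completion of $\cY$ along $\Sigma$ to $\operatorname{Spf}R$, where $R=\CC[[t_1,\dots,t_n,\tau]]$. The class $h$ is ample on $J$, so this is the completion of a projective morphism
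\[
\Phi\colon\cY'\to\operatorname{Spec}R .
\]
It is finite over $\tau\neq0$. Otherwise a curve in $J$, whose class is a multiple of $F$, would deform over a finite extension of $\CC[[\tau]]$, contradicting \eqref{periods}. It has degree one, because it has degree one over the generic point of $\tau=0$ by Lemma \ref{Pn}. As $\cY'$ is reduced of pure dimension $n+1$ and $R$ is regular, $\Phi$ is an isomorphism over $\tau\neq0$. The completion of $\Omega_{\cY/\cX}$ is a quotient of that of $\Omega_\Phi$, which proves the first assertion.

The map $\PP^n\to X$ is Lagrangian. So on a generic plane in $\PP^n$, the pullback of $T_X$ is an extension of $\Omega_{\PP^n}$ by $T_{\PP^n}$, and its second Chern class has degree $-(n+1)$.
\end{proof}

\begin{lemma}\label{chern}
We have $\int_Yc_2(X)f^{n-2}>-(n+1)$.
\end{lemma}

\begin{proof}
Let $\Xi=Y_0\cdot\pi^{-1}(\Pi)$, a cycle of class $[Y]f^{n-2}$. By Lemma \ref{Pn},
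\begin{equation}\label{rankone}
\int_\Xi\alpha\alpha'=(\alpha\cdot\beta)(\alpha'\cdot\beta)\qquad\text{for }\alpha,\alpha'\in H^2(X_0,\QQ).
\end{equation}
The Mukai vector of a (twisted) universal sheaf is a class
\[
\su=v+\su_1+\su_2+\cdots,\qquad\su_i\in\widetilde H\otimes H^{2i}(X_0,\QQ),
\]
defined up to multiplication by the exponential of a class in $H^2(X_0,\QQ)$. The Grothendieck--Riemann--Roch formula gives
\[
c_2(X_0)=\langle\su_1,\su_1\rangle-2\langle v,\su_2\rangle .
\]
Put $\gamma=\int_\beta\su_1$ and $\gamma'=\int_\Xi\su_2$.

We claim that $\gamma'$ lies in the span of $v$ and $\gamma$. By \eqref{rankone}, this does not depend on the normalization of $\su$, so assume that $\langle v,\su_1\rangle=0$. Markman proved that $\su$ is then invariant under a subgroup of finite index of the monodromy group \cite[\S4.7]{Ma08}. Hence the map $\langle\su_2,\cdot\rangle$ from $v^\perp=H^2$ to $H^4$ is a morphism of Hodge structures on every deformation of $X_0$ \cite[Lemma~3.2]{Ma20}. The projection of $\gamma'$ to $v^\perp$ is thus a Hodge class on $X$, so it is a multiple of $h$. Since $\gamma\equiv-\beta$ modulo $v$, the claim follows.

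Let $\mathcal C\subset S\times\PP^n$ be the universal curve. The Mukai vector of $\cO_{\mathcal C}$ is
\[
(1,0,1)-(1,-H,n)e^{-f}.
\]
We now normalize $\su$ so that the coefficient of $H$ in $\su_1$ is $-f$, as it is for $\cO_{\mathcal C}$. Then $\gamma=(1,-H,n-E)$.

By Lemma \ref{Pn}, $\Xi$ is the zero section over $\Pi$ plus some surfaces over $\Delta\cap\Pi$. The points of these surfaces are fractional ideals which agree with the structure sheaf away from the singular points and have relative length zero at each of them. After an alteration, each surface carries a family of such ideals. The difference between this family and $\cO_{\mathcal C}$ is supported on the graphs of the singular points, with generic length zero. So its Chern character begins in codimension $3$. In particular, the Mukai vector of the family is the pullback of our normalized $\su$.

This difference contributes nothing to the rank of $\gamma'$. Its contribution to the $H^2(S)$ component is found as follows. A surface lying over a point of $\Pi$ contributes nothing. For the other surfaces, the difference has degree $-1$ on each ruling. Since $f\cdot\Xi=\beta$, there are $E/N$ rulings, counted with multiplicity, over a generic point of $\Delta\cap\Pi$. The nodes of the net trace out a cycle of class $kH$ on $S$, with $k>0$. So the total contribution is $-(kE/N)H$.

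Thus $\gamma'$ has rank $-\frac12$, and its $H^2(S)$ component is $(\frac12-\frac{kE}N)H$. By the claim, $\gamma'=-\frac12\gamma-\frac{kE}{N}v$. Using $\langle\gamma,\gamma\rangle=2E-2$ and $\langle v,\gamma\rangle=1-n$, we get
\[
\int_\Xi c_2(X_0)=\langle\gamma,\gamma\rangle-2\langle v,\gamma'\rangle=-(n+1)+2E+\frac{4(n-1)kE}{N}.
\]
This exceeds $-(n+1)$, because $E>0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} By Corollary \ref{states}, every component has a state. By Lemmas \ref{immersion} and \ref{chern}, it has a state which is not frozen. By Proposition \ref{exchange} and Lemma \ref{combinatorics}, it then has all the standard states. A state belongs to only one component, so there is only one. Generic reducedness is part of Corollary \ref{states}. $\square$

\medskip
\noindent{\bf Proof of Theorem \ref{divisor}.} The variety $Y$ is irreducible by Theorem \ref{main}. At a generic map $\varphi$, the space $W$ is smooth of dimension $2n-2$, so $h^1(\varphi^*T_X)=1$. Since $\varphi^*T_X$ is self-dual, it has the form
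\[
\cO(2)\oplus\cO(1)^a\oplus\cO^{2n-2-2a}\oplus\cO(-1)^a\oplus\cO(-2).
\]
The differential of $\varphi$ is a nonzero map from $\cO(2)$ to this bundle, so it vanishes nowhere. The evaluation map has generic rank $2n-1-a$, so $a=c-1$.

If $N_\beta\neq0$, then $Y$ is a divisor. The curves are tangent to the kernel of $\sigma|_Y$, which has rank one. So only one of them passes through a generic point, and the evaluation map is birational onto $Y$. Since $W$ is generically reduced of the expected dimension, Oberdieck's formula \cite[\S2.4]{OSY19} gives $[Y]=N_\beta h$. $\square$

\medskip
\noindent{\bf Proof of Corollary \ref{c1}.} Let $W_k\subset W$ consist of the curves meeting the first $k$ subspaces. We show by induction that $W_k$ is irreducible of dimension $2n-2-k$ for $k\leq2n-3$. By Theorem \ref{divisor}, the universal curve over $W_k$ maps birationally onto its image in $X$. For $k<2n-3$ this image has dimension at least $3$, so Bertini's theorem gives the inductive step. The curves of $W_{2n-3}$ therefore sweep out an irreducible surface. The curves we are counting correspond bijectively to the points where this surface meets the last subspace. The uniform position principle finishes the proof. $\square$

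\medskip
\noindent{\bf Proof of Corollary \ref{c2}.} The first assertion follows from Theorem \ref{main}. For the second we use the dimension count of Ran, as in \cite{CMP24}. Over the $21$-dimensional space $\mathrm{Def}(X')$, every irreducible component of the relative space of stable maps has dimension at least $2n+18$. It lies over the $20$-dimensional locus $\mathrm{Def}(X',\beta)$. If its fiber has dimension $2n-2$ at some point, it must dominate this locus. $\square$

\end{document}
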